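\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prp}{\texttt{PRP}\xspace}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cut}{cap}

\title{The Optimal Rate for Private Pareto Optimal Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study barter exchange among $n$ agents with $k$ types of goods, when the allocation must be individually rational and $(\epsilon,\delta)$-marginally differentially private. Kannan, Morgenstern, Rogers and Roth showed that $\alpha$-approximate Pareto optimality is attainable with $\alpha=\tilde O(k^{9/2}/(\epsilon n))$, and that $\alpha=\Omega(k/n)$ is necessary. We improve both bounds and close the gap. For $\epsilon\le1$ and $0<\delta\le\min\{\epsilon^2,1/k,1/14\}$, the best possible guarantee is
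\[
\alpha=\Theta\left(\min\left\{1,\ \frac{k^2\log(1/\delta)}{\epsilon n}\right\}\right),
\]
and our mechanism meets it with probability one. The mechanism averages the agents' demands over a private distribution of prices, under which the market almost exactly clears in expectation. Its analysis rests on a structural theorem: every exchange market has a single ranking of the goods that certifies approximate Pareto optimality whichever small set of agents withdraws.
\end{abstract}

\section{Introduction}

In a barter exchange, each of $n$ agents owns one good, of one of $k$ types, and has a ranking of the types. A mechanism redistributes the goods without payments. We ask two things of the outcome:
\begin{enumerate}
\item It should be \emph{individually rational}: nobody receives a good that she ranks below her own.
\item It should be \emph{$\alpha$-approximately Pareto optimal}: no further exchange helps more than $\alpha n$ agents while hurting nobody.
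\end{enumerate}
In applications such as kidney exchange, endowments and rankings are medical data, so the outcome should also be private.

Kannan, Morgenstern, Rogers and Roth \cite{KMRR} formulated this problem. They proved that $\alpha$ cannot tend to zero under differential privacy, or even under joint differential privacy. They then introduced \emph{marginal} differential privacy, which requires that the good received by any one agent reveal little about the report of any other. Their main theorem is that a noisy version of the top trading cycles algorithm is marginally private and achieves $\alpha=\tilde O(k^{9/2}/(\epsilon n))$. Their lower bound is $\alpha=\Omega(k/n)$, and it does not grow with $1/\epsilon$ or $1/\delta$. In this paper we determine the dependence on all four parameters.

\subsection{Our Results}

Throughout, $0<\epsilon\le1$ and $n,k\ge2$. Our main result lowers the exponent of $k$ from $9/2$ to $2$ and removes the probability of failure.

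\begin{theorem}[Informal]
There is an $(\epsilon,\delta)$-marginally differentially private mechanism whose output is always individually rational and always $\alpha$-approximately Pareto optimal, for
\[
\alpha=O\left(\frac{k^2\log(k/\delta)}{\epsilon n}\right).
\]
\end{theorem}

The quadratic dependence on $k$ is necessary, and so is the dependence on the privacy parameters.

\begin{theorem}[Informal]
If an individually rational, $(\epsilon,\delta)$-marginally differentially private mechanism is $\alpha$-approximately Pareto optimal with probability at least $1/2$, then
\[
\alpha=\Omega\left(\min\left\{1,\ \frac{k^2\log(1+\epsilon/\delta)}{\epsilon n}\right\}\right).
\]
\end{theorem}

The two bounds agree up to an absolute constant when $\delta\le\min\{\epsilon^2,1/k,1/14\}$ (Corollary~\ref{cor:tight}). For constant $\epsilon$ and $\delta=n^{-\Theta(1)}$, they show that asymptotic Pareto optimality is attainable \emph{if and only if} $k=o(\sqrt{n/\log n})$. The range known before was $k=o(n^{2/9})$, up to logarithmic factors.

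Our results concern accuracy and not running time. The algorithm of \cite{KMRR} runs in polynomial time. Ours enumerates $k^k$ vectors and evaluates $k$-dimensional integrals, and we make no claim that it is efficient.

The upper bound has two ingredients. The first is a way to clear the market privately. Marginal privacy constrains only each agent's own lottery, so it suffices to find lotteries that clear the market in expectation. We draw prices from an exponential mechanism whose score is a truncated dual objective of the assignment problem. The gradient of this score is the excess supply, and integration by parts shows that its expectation nearly vanishes.

The second ingredient is the choice of objective. With ranks as utilities, the departure of one agent can break a trading cycle worth order $k^2$. Calibrating to this sensitivity would cost an extra factor of $k$. We show that every market has a different objective, described by $O(k\log k)$ bits, that still certifies approximate Pareto optimality and loses only $O(kB)$ when any $B$ agents withdraw (Theorem~\ref{thm:robust}). Because its description is short, such an objective can be selected privately.

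\subsection{Related Work}

The exchange model and the top trading cycles algorithm appear in Shapley and Scarf \cite{SS74}, who credit the algorithm to Gale. Differential privacy is due to Dwork et al.\ \cite{DMNS06}, and joint differential privacy to Kearns et al.\ \cite{KPRU14}. The work closest to ours is \cite{KMRR}, whose model we use unchanged. We know of no later improvement to either of its bounds under marginal privacy. Its lower bound uses one long trading cycle, and ours extends that construction to many cycles that share a long path.

Private prices are the standard tool for allocation under joint differential privacy \cite{HHRRW16,HHRW16,HZ19}. From that work we take the ``billboard'' principle, by which each agent's good is a function of her own report and a privately computed signal. Diana et al.\ \cite{DEKRSZ20} use the exponential mechanism of McSherry and Talwar \cite{MT07} to choose the price in a call auction. These algorithms tolerate some mismatch between supply and demand, which a closed exchange does not allow.

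We also borrow several techniques. Scoring a candidate by the number of changes that it survives follows Dwork and Lei \cite{DL09}. Restricting an exponential mechanism to candidates of high score follows Brown et al.\ \cite{BGSUZ21}. Implementing a fractional assignment as a lottery is classical \cite{HZ79}, and we preserve one extra linear constraint by the usual argument about low-dimensional faces (see \cite{GRSZ14}). Our certificate is a quantitative form of the characterization of Pareto optimality by acyclic envy \cite{ACMM04}. Claim~\ref{claim:uncross} is a variant of Dalmazzo's bound on minimally arc-connected digraphs \cite{Dal77}, and we prove it by standard uncrossing.

\section{Model}

There is a set $N$ of $n$ agents and a set $\G$ of $k$ types of goods, which we simply call goods. Agent $i$ reports $x_i=(g_i,\succ_i)$, where $g_i\in\G$ is her endowment and $\succ_i$ is a strict linear order on $\G$. A \emph{market} is a profile $\bx=(x_i)_{i\in N}$. We write $n_g=|\{i:g_i=g\}|$ for the supply of $g$, and $A_i=\{g:g\succeq_i g_i\}$ for the set of goods \emph{acceptable} to $i$.

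\begin{definition}[Allocation, IR]
An \emph{allocation} is a map $\pi:N\to\G$ that gives each good $g$ to exactly $n_g$ agents. It is \emph{individually rational} (IR) if $\pi(i)\in A_i$ for all $i$.
\end{definition}

\begin{definition}[$\alpha$-PO \cite{KMRR}]
Let $\loss(\pi)$ be the maximum of $|\{i:\pi'(i)\succ_i\pi(i)\}|$ over allocations $\pi'$ with $\pi'(i)\succeq_i\pi(i)$ for all $i$. We call $\pi$ \emph{$\alpha$-approximately Pareto optimal} ($\alpha$-PO) if $\loss(\pi)\le\alpha n$.
\end{definition}

\begin{definition}[Marginal Differential Privacy \cite{KMRR}]
A mechanism $M$ is \emph{$(\epsilon,\delta)$-marginally differentially private} if, for all agents $i\ne j$, all markets $\bx,\bx'$ that differ only in the report of $i$, and all $F\subseteq\G$,
\[
\Prob(M(\bx)_j\in F)\le e^\epsilon\,\Prob(M(\bx')_j\in F)+\delta .
\]
\end{definition}

The two reports of $i$ may differ in both the endowment and the ranking.

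Let $\cP$ be the polytope of \emph{fractional IR allocations}. These are the nonnegative matrices $P\in\R^{N\times\G}$ with row sums $1$, column sums $n_g$, and $P_{ig}=0$ for $g\notin A_i$. It is a face of a transportation polytope, so its vertices are exactly the IR allocations. For $T\subseteq N$, let
\[
\cP_T=\{P\in\cP:P_{ig_i}=1\text{ for all }i\in T\}.
\]
This describes the market after the agents in $T$ withdraw with their goods. We write $P_i(S)=\sum_{g\in S}P_{ig}$ and $t_+=\max\{t,0\}$.

In a network, $\cut(X)$ denotes the total capacity of the arcs leaving the node set $X$. Besides the max-flow min-cut theorem, we use two standard facts \cite{Sch03}. Let $b$ be a vector on the nodes with sum zero.
\begin{itemize}
\item (Gale's theorem.) There is a flow within the capacities with net outflow $b_v$ at every node $v$ if and only if $\sum_{v\in X}b_v\le\cut(X)$ for all $X$.
\item (Flow decomposition.) Any nonnegative flow with net outflows $b$ is a sum of flows on cycles and flows on simple paths, where the paths have total value $\sum_v(b_v)_+$.
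\end{itemize}

\section{Lower Bounds}\label{sec:lb}

We begin with the lower bound. It holds even if each agent accepts at most one good besides her own.

\begin{theorem}\label{thm:lb}
Let $0<\delta\le1/14$ and $L=\frac1\epsilon\ln\left(1+\frac{\epsilon}{8\delta}\right)$. Suppose that an $(\epsilon,\delta)$-marginally differentially private mechanism always outputs an IR allocation, and that on every market its output is $\alpha$-PO with probability at least $1/2$. Then
\[
\alpha\ge\min\left\{\frac14,\ \frac{k^2L}{16n}\right\}.
\]
\end{theorem}

\begin{proof}[Proof Sketch]
Consider a good with about $L$ sellers and equally many buyers. If the buyers lost interest, no seller could trade. By privacy, most sellers then fail to trade even when the buyers are interested. We use $k/2$ goods of this kind, so that $\Omega(kL)$ trades are blocked. The other $k/2$ goods form a path that every trading cycle must traverse, so each blocked trade hurts $\Omega(k)$ agents. Appendix~\ref{app:lb} has the full proof.
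\end{proof}

Letting $\delta\to0$ shows that pure marginal privacy forces $\alpha\ge1/4$, however large the market is.

\section{Private Random Prices}\label{sec:prp}

We now describe our mechanism, \prp. It measures inefficiency by means of a \emph{level vector} $\psi\in\{1,\dots,k\}^\G$, which is a ranking of the goods with ties allowed. Given $\psi$, the \emph{cost} of giving $g$ to agent $i$ is
\[
c_i(g)=\max_{h\succ_i g}\,(1+\psi_g-\psi_h)_+\ \in[0,k],
\]
with $c_i(g)=0$ if $g$ is her favorite good. Thus an agent has cost zero exactly when every good that she envies lies on a higher level than the good she holds. Let $c(P)=\sum_{i,g}P_{ig}c_i(g)$, and define
\[
\opt_\psi(\bx,T)=\min_{Q\in\cP_T}\ \sum_{i\notin T}\sum_gQ_{ig}c_i(g).
\]
This quantity does not depend on the reports of the agents in $T$.

The mechanism relies on the following theorem, which does not involve privacy. Its point is that $\psi$ is chosen before $T$.

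\begin{theorem}[Robust Levels]\label{thm:robust}
For every market $\bx$ and integer $B\ge1$, there is a level vector $\psi$ such that $\opt_\psi(\bx,T)\le38kB$ for all $T\subseteq N$ with $|T|\le B$.
\end{theorem}

\begin{proof}[Proof Sketch]
Fix a fractional allocation $P$. When $B$ agents withdraw, we repair $P$ by moving other agents down their lists, along paths of total value at most $B$. With ranks as utilities, this would lose only $kB$ if every move were a single step. Some moves must skip over goods. We show that one set of skippable pairs (agent, good), of total mass $O(kB)$ under $P$, serves all withdrawals at once. We flatten each agent's utility at her skippable goods, which makes skipping almost free. Brouwer's theorem gives a $P$ that maximizes welfare for its own flattened utilities, and rounding the supporting prices gives $\psi$. Appendix~\ref{app:robust} has the full proof.
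\end{proof}

Given $\epsilon$ and $0<\delta\le1/2$, set $\gamma=\delta/8$. Let $m$ be the least positive integer with
\begin{equation}\label{eq:m}
\epsilon m\ge40k\ln(4mk/\gamma).
\end{equation}
Then $m\ge40k/\epsilon$ and $m=O\left(\frac k\epsilon\log\frac{k}{\epsilon\delta}\right)$. The other parameters are
\[
\Gamma=80km,\qquad R=160k,\qquad\theta=\frac{\epsilon}{800k},\qquad\eta=\frac\gamma k .
\]
On input $\bx$, \prp performs five steps. Ties are broken by fixed orders on the agents and on the goods.

\begin{enumerate}
\item (Select Levels) Let $q(\bx,\psi)$ be the largest $t\in\{0,\dots,2m\}$ such that
\[
\opt_\psi(\bx,T)\le\Gamma-kt\quad\text{for all }T\text{ with }|T|\le t,
\]
and let $q(\bx,\psi)=-1$ if there is no such $t$. Call $\psi$ \emph{eligible} if $q(\bx,\psi)\ge m$. Choose an eligible $\psi$ with probability proportional to $e^{\epsilon q(\bx,\psi)/4}$.

\item (Define Demands) At prices $\lambda\in\R^\G$, the \emph{surplus} of agent $i$ is
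\[
s_i(\lambda)=\max_{g\in A_i}\big(\lambda_{g_i}-\lambda_g-c_i(g)\big).
\]
Let $T(\lambda)$ be the set of agents with $s_i(\lambda)>R$. If there are more than $m$ of them, keep only the $m$ with the largest surpluses. The \emph{demand} $d_i(\lambda)$ is $g_i$ if $i\in T(\lambda)$. Otherwise it is the good attaining the maximum in $s_i(\lambda)$.

\item (Average over Prices) Let
\[
\Phi(\lambda)=R\,|T(\lambda)|+\sum_{i\notin T(\lambda)}s_i(\lambda),
\qquad
V(\lambda)=\Phi(\lambda)+\eta\|\lambda\|_1 .
\]
Set $\bar P_{ig}=\Prob(d_i(\lambda)=g)$, where $\lambda$ has density proportional to $e^{-\theta V(\lambda)}$.

\item (Repair) Turn $\bar P$ into a matrix $P\in\cP$ by Lemma~\ref{lem:repair}.

\item (Round) Output a random IR allocation $\pi$ with marginals $P$, by Lemma~\ref{lem:round}.
\end{enumerate}

Theorem~\ref{thm:robust} with $B=2m$ gives the bound $76km\le\Gamma-2km$. Hence
\begin{equation}\label{eq:best}
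\max_\psi q(\bx,\psi)=2m,
\end{equation}
and Step 1 is well defined. Each $s_i$ is convex, with $s_i(0)=0$ and $-k\le s_i(\lambda)\le\|\lambda\|_1$. Moreover,
\begin{equation}\label{eq:phimin}
\Phi(\lambda)=\min_{|T|\le m}\Big(R|T|+\sum_{i\notin T}s_i(\lambda)\Big).
\end{equation}
So $\Phi$ is Lipschitz and bounded below, and the density in Step 3 exists.

\begin{theorem}\label{thm:main}
Let $0<\delta\le1/2$. Then \prp is $(\epsilon,\delta)$-marginally differentially private, and its output $\pi$ is always IR and always satisfies $\loss(\pi)\le102km$. Consequently, there is an $(\epsilon,\delta)$-marginally differentially private mechanism that is always IR and always $\alpha$-PO for
\[
\alpha=O\left(\frac{k^2\log(k/\delta)}{(\epsilon+\delta)\,n}\right).
\]
\end{theorem}

The next two subsections prove the statement about \prp. If $\epsilon\ge\delta/4$, the consequence follows from the bound on $m$. If $\epsilon<\delta/4$, run \prp with parameters $(\delta/4,\delta/2)$. The result is $(0,\delta)$-marginally private, because $(e^{\delta/4}-1)+\delta/2\le\delta$.

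\begin{corollary}\label{cor:tight}
Let $0<\delta\le\min\{\epsilon^2,1/k,1/14\}$. The smallest $\alpha$ that an IR, $(\epsilon,\delta)$-marginally differentially private mechanism can guarantee, whether with probability $1/2$ or with probability $1$, is
\[
\Theta\left(\min\left\{1,\ \frac{k^2\log(1/\delta)}{\epsilon n}\right\}\right).
\]
\end{corollary}

\begin{proof}
In this range $k/\delta\le\delta^{-2}$ and $\epsilon/\delta\ge\delta^{-1/2}$. Apply Theorems~\ref{thm:lb} and~\ref{thm:main}, and note that every allocation is $1$-PO.
\end{proof}

\subsection{Pareto Optimality of \prp}

Fix an eligible $\psi$. We first show that cost bounds loss.

\begin{lemma}\label{lem:cert}
Every allocation $\pi$ satisfies $\loss(\pi)\le c(\pi)=\sum_ic_i(\pi(i))$.
\end{lemma}

\begin{proof}
Let $\pi'$ be weakly better than $\pi$ for everyone, and strictly better exactly for the agents in $I$. Preferences are strict, so $\pi'=\pi$ outside $I$. The two allocations use the same goods, so $\sum_{i\in I}(\psi_{\pi(i)}-\psi_{\pi'(i)})=0$. Therefore
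\[
|I|=\sum_{i\in I}\big(1+\psi_{\pi(i)}-\psi_{\pi'(i)}\big)\le\sum_{i\in I}c_i(\pi(i))\le c(\pi).\qedhere
\]
\end{proof}

We use eligibility through the following consequence of weak duality.

\begin{lemma}\label{lem:dual}
For all $\lambda$ and all $T$ with $|T|\le m$, we have $\sum_{i\notin T}s_i(\lambda)\ge-\Gamma$.
\end{lemma}

\begin{proof}
Let $Q\in\cP_T$ attain $\opt_\psi(\bx,T)$, which is at most $\Gamma$. Under $Q$, the agents outside $T$ hold exactly the goods that they brought. The prices therefore cancel in
\[
\sum_{i\notin T}s_i(\lambda)\ge\sum_{i\notin T}\sum_gQ_{ig}\big(\lambda_{g_i}-\lambda_g-c_i(g)\big)=-\opt_\psi(\bx,T).\qedhere
\]
\end{proof}

At a typical price vector, demand may be far from supply. The next lemma shows that the two almost agree on average.

\begin{lemma}\label{lem:clear}
For every good $g$ we have $|n_g-\sum_i\bar P_{ig}|\le\eta$. Furthermore, $c(\bar P)\le101km$.
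\end{lemma}

\begin{proof}
The set $T(\lambda)$ and the demands are determined by comparisons among finitely many affine functions of $\lambda$. They are thus locally constant outside a finite union of hyperplanes. Outside that union,
\begin{equation}\label{eq:grad}
\partial_g\Phi=n_g-|\{i:d_i=g\}|,
\qquad
\lambda\cdot\nabla\Phi=\sum_{i\notin T(\lambda)}(\lambda_{g_i}-\lambda_{d_i})=\sum_{i\notin T(\lambda)}\big(s_i+c_i(d_i)\big).
\end{equation}
Since $V$ is Lipschitz and $e^{-\theta V}$ decays exponentially, both $\partial_g(e^{-\theta V})$ and $\partial_g(\lambda_ge^{-\theta V})$ integrate to zero. That is,
\[
\E[\partial_gV]=0,\qquad\E[\lambda_g\,\partial_gV]=1/\theta .
\]
We have $\partial_gV=\partial_g\Phi+\eta\operatorname{sign}(\lambda_g)$. The first identity therefore gives $|\E[\partial_g\Phi]|\le\eta$, which is the first claim. The second identity gives
\[
\E[\lambda\cdot\nabla\Phi]=k/\theta-\eta\,\E\|\lambda\|_1\le k/\theta .
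\]
The agents in $T(\lambda)$ have total cost at most $km$. By \eqref{eq:grad} and Lemma~\ref{lem:dual},
\[
c(\bar P)=\E\sum_ic_i(d_i)\le\E[\lambda\cdot\nabla\Phi]+\Gamma+km\le\frac{800k^2}{\epsilon}+81km\le101km.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:repair}
There is a $P\in\cP$ with $c(P)\le c(\bar P)+k^2$ and $|P_i(F)-\bar P_i(F)|\le\gamma$ for all $i\in N$ and $F\subseteq\G$.
\end{lemma}

\begin{proof}
For each agent $i$ and good $g\ne g_i$, draw an arc from $g_i$ to $g$ with flow $\bar P_{ig}$. The net outflow at $g$ is $n_g-\sum_i\bar P_{ig}$. By Lemma~\ref{lem:clear}, the flow decomposes into cycles and into simple paths of total value at most $k\eta=\gamma$. Delete the paths, and move the mass deleted from each agent's arcs to her endowment. The remaining flow is a circulation, so the new matrix $P$ lies in $\cP$.

All arcs of agent $i$ leave $g_i$, so a simple path uses at most one of them. Thus at most $\gamma$ of her mass moves. Each path has fewer than $k$ arcs, so the total mass moved is at most $k\gamma$, and the cost grows by at most $k^2\gamma$.
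\end{proof}

\begin{lemma}\label{lem:round}
Every $P\in\cP$ is a convex combination of IR allocations that each have cost at most $c(P)+k^2$.
\end{lemma}

\begin{proof}
We first check that adjacent vertices $\pi,\pi'$ of $\cP$ differ on at most $k$ agents. Draw an arc $\pi(i)\to\pi'(i)$ for each agent on whom they differ. Every good has equal in-degree and out-degree. If there were more than $k$ arcs, a simple cycle would use some of them but not all. Exchanging the assignments of that cycle's agents between $\pi$ and $\pi'$ would give two other vertices with the same midpoint, contradicting adjacency. So the costs of adjacent vertices differ by at most $k^2$.

Now write $P$ as a convex combination of vertices of the polytope $\{Q\in\cP:c(Q)=c(P)\}$. Each of these is a vertex of $\cP$ or lies on an edge of $\cP$. In the second case, both ends of the edge have cost at most $c(P)+k^2$.
\end{proof}

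Together these lemmas show that the output of \prp is always IR, and that it always satisfies $\loss(\pi)\le101km+2k^2\le102km$.

\subsection{Privacy Analysis of \prp}

Fix markets $\bx,\bx'$ that differ only in the report of agent $i$. Primes denote quantities computed from $\bx'$. We will apply the following observation once to the levels and once to the prices.

\begin{claim}\label{claim:ratio}
Let $w,w'$ be nonnegative weight functions with finite, positive total masses $Z,Z'$. Suppose that $e^{-\epsilon/4}w'\le w\le e^{\epsilon/4}w'$ on a set $\Omega$ that carries at least a $1-\gamma$ fraction of the mass of $w'$. Then $(1-\gamma)\,w/Z\le e^{\epsilon/2}\,w'/Z'$ on $\Omega$.
\end{claim}

\begin{proof}
Integrating over $\Omega$ gives $Z\ge e^{-\epsilon/4}(1-\gamma)Z'$. Combine this with $w\le e^{\epsilon/4}w'$.
\end{proof}

\begin{lemma}\label{lem:levels}
Let $\nu,\nu'$ be the distributions of $\psi$ in Step 1, and let $\Psi$ be the set of level vectors that are eligible in both markets. Then $\nu(\Psi)\ge1-\gamma$, and $(1-\gamma)\nu(\psi)\le e^{\epsilon/2}\nu'(\psi)$ for all $\psi\in\Psi$.
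\end{lemma}

\begin{proof}
We first show that $|q(\bx,\psi)-q(\bx',\psi)|\le1$. Suppose that $q(\bx,\psi)=t\ge1$, and let $|T|\le t-1$. Leaving agent $i$ with her endowment costs at most $k$, so
\[
\opt_\psi(\bx',T)\le\opt_\psi(\bx',T\cup\{i\})+k=\opt_\psi(\bx,T\cup\{i\})+k\le\Gamma-k(t-1).
\]
Thus $q(\bx',\psi)\ge q(\bx,\psi)-1$. This is trivial when $q(\bx,\psi)\le0$, and the reverse inequality follows by symmetry.

A vector that is eligible in only one market therefore has score exactly $m$ there. By \eqref{eq:best} and \eqref{eq:m}, in either market such vectors have total probability at most $k^ke^{-\epsilon m/4}\le\gamma$. Now apply Claim~\ref{claim:ratio} with $\Omega=\Psi$.
\end{proof}

For a fixed $\psi$, let $\cE$ be the set of prices at which at least $m$ agents have surplus above $R$. Outside $\cE$, each agent's demand depends only on her own report and on $(\psi,\lambda)$. We show that $\cE$ is unlikely.

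\begin{lemma}\label{lem:tail}
If $\psi$ is eligible, then $\Prob(\lambda\in\cE)\le\gamma$ under the density of Step 3.
\end{lemma}

\begin{proof}
Let $\lambda\in\cE$. Then $|T(\lambda)|=m$, so Lemma~\ref{lem:dual} gives $\Phi(\lambda)\ge Rm-\Gamma=\Gamma$.

Let $D=\sum_js_j$ and $\sigma=\eta/(4m)$. The function $D$ is convex and $D(0)=0$. By \eqref{eq:phimin} and the bound $s_j\le\|\cdot\|_1$, we have $\Phi\le D\le\Phi+m\|\cdot\|_1$ everywhere. Hence
\[
V(\sigma\lambda)\le\sigma D(\lambda)+\sigma\eta\|\lambda\|_1\le\sigma\Phi(\lambda)+\sigma(m+\eta)\|\lambda\|_1\le\frac{V(\lambda)}2\le V(\lambda)-\frac\Gamma2 .
\]
A change of variables now gives
\[
\int_\cE e^{-\theta V(\lambda)}\,d\lambda\le e^{-\theta\Gamma/2}\int_{\R^\G}e^{-\theta V(\sigma\lambda)}\,d\lambda=e^{-\theta\Gamma/2}\sigma^{-k}\int_{\R^\G}e^{-\theta V(\lambda)}\,d\lambda .
\]
Finally, $e^{-\theta\Gamma/2}\sigma^{-k}=e^{-\epsilon m/20}(4mk/\gamma)^k\le\gamma$ by \eqref{eq:m}.
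\end{proof}

\begin{lemma}\label{lem:prices}
Let $\psi\in\Psi$, and let $f_\psi,f'_\psi$ be the price densities in the two markets. For every $\lambda\notin\cE$, we have $(1-\gamma)f_\psi(\lambda)\le e^{\epsilon/2}f'_\psi(\lambda)$, and $d_j(\lambda)=d'_j(\lambda)$ for all $j\ne i$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the complement of $\cE\cap\cE'$. It has probability at least $1-\gamma$ under $f'_\psi$, by Lemma~\ref{lem:tail}. Since $s_j=s'_j$ for $j\ne i$, at any $\lambda\in\Omega$ each market has at most $m$ agents with surplus above $R$. So in both markets, $T(\lambda)$ consists of all such agents.

It follows that on $\Omega$ we have $d_j=d'_j$ for $j\ne i$, and
\[
|\Phi-\Phi'|=\big|\min\{s_i,R\}-\min\{s'_i,R\}\big|\le R+k .
\]
As $\theta(R+k)=161\epsilon/800\le\epsilon/4$, Claim~\ref{claim:ratio} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only privacy remains. Fix $j\ne i$ and $F\subseteq\G$. Draw $\psi$ from $\nu$ and then $\lambda$ from $f_\psi$, and let $H$ be the event that $\psi\in\Psi$ and $\lambda\notin\cE$. By Lemmas~\ref{lem:levels} and~\ref{lem:tail}, $H$ fails with probability at most $2\gamma$. Using $1-(1-\gamma)^2\le2\gamma$, and then Lemmas~\ref{lem:levels} and~\ref{lem:prices}, we get
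\begin{align*}
\E_{\nu}[\bar P_j(F)]=\Prob(d_j(\lambda)\in F)
&\le4\gamma+(1-\gamma)^2\,\Prob(d_j(\lambda)\in F\text{ and }H)\\
&\le4\gamma+e^\epsilon\,\E_{\nu'}[\bar P'_j(F)].
\end{align*}
Rounding preserves marginals, so $\Prob(\prp(\bx)_j\in F)=\E_\nu[P_j(F)]$. By Lemma~\ref{lem:repair}, this is within $\gamma$ of $\E_\nu[\bar P_j(F)]$. The same holds for $\bx'$. Therefore
\[
\Prob(\prp(\bx)_j\in F)\le e^\epsilon\,\Prob(\prp(\bx')_j\in F)+(5+e^\epsilon)\gamma ,
\]
and $(5+e^\epsilon)\gamma\le8\gamma=\delta$.
\end{proof}

\section{Conclusion/Open Problems}

For the usual range of privacy parameters, we have determined the cost of marginal privacy in barter exchange. In the worst case, on the order of $k^2\log(1/\delta)/\epsilon$ agents in a large market miss an available improvement. This number does not grow with the size of the market or with the lengths of the agents' lists.

Three questions remain. The first is whether the optimal rate can be attained in time polynomial in $n$ and $k$. Our level vector comes from a fixed point, and our price density need not be log-concave, so both stages would need new ideas. The second concerns values of $\delta\le1/14$ above the range of Corollary~\ref{cor:tight}. There we have $L\ge1/(\epsilon+8\delta)$, so Theorems~\ref{thm:lb} and~\ref{thm:main} agree up to a factor $O(\log(k/\delta))$, but we do not know the exact rate. The third is the notion of coalition privacy proposed in \cite{KMRR}. Our rounding step correlates the agents' goods, and our analysis gives no guarantee against agents who pool their outcomes.

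\begin{thebibliography}{99}\small

\bibitem{ACMM04} D. Abraham, K. Cechl\'arov\'a, D. Manlove and K. Mehlhorn. Pareto optimality in house allocation problems. In \emph{ISAAC}, 2004.

\bibitem{BGSUZ21} G. Brown, M. Gaboardi, A. Smith, J. Ullman and L. Zakynthinou. Covariance-aware private mean estimation without private covariance estimation. In \emph{NeurIPS}, 2021.

\bibitem{Dal77} M. Dalmazzo. Nombre d'arcs dans les graphes $k$-arc-fortement connexes minimaux. \emph{C. R. Acad. Sci. Paris}, 1977.

\bibitem{DEKRSZ20} E. Diana, H. Elzayn, M. Kearns, A. Roth, S. Sharifi-Malvajerdi and J. Ziani. Differentially private call auctions and market impact. In \emph{EC}, 2020. arXiv:2002.05699.

\bibitem{DL09} C. Dwork and J. Lei. Differential privacy and robust statistics. In \emph{STOC}, 2009.

\bibitem{DMNS06} C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

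\bibitem{GRSZ14} F. Grandoni, R. Ravi, M. Singh and R. Zenklusen. New approaches to multi-objective optimization. \emph{Mathematical Programming}, 146, 2014.

\bibitem{HHRRW16} J. Hsu, Z. Huang, A. Roth, T. Roughgarden and Z. S. Wu. Private matchings and allocations. \emph{SIAM Journal on Computing}, 45(6):1953--1984, 2016.

\bibitem{HHRW16} J. Hsu, Z. Huang, A. Roth and Z. S. Wu. Jointly private convex programming. In \emph{SODA}, 2016.

\bibitem{HZ19} Z. Huang and X. Zhu. Scalable and jointly differentially private packing. arXiv:1905.00767, 2019.

\bibitem{HZ79} A. Hylland and R. Zeckhauser. The efficient allocation of individuals to positions. \emph{Journal of Political Economy}, 87(2), 1979.

\bibitem{KMRR} S. Kannan, J. Morgenstern, R. Rogers and A. Roth. Private Pareto optimal exchange. In \emph{EC}, 2015. arXiv:1407.2641.

\bibitem{KPRU14} M. Kearns, M. Pai, A. Roth and J. Ullman. Mechanism design in large games: incentives and privacy. In \emph{ITCS}, 2014.

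\bibitem{MT07} F. McSherry and K. Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem{Sch03} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SS74} L. Shapley and H. Scarf. On cores and indivisibility. \emph{Journal of Mathematical Economics}, 1(1), 1974.

\end{thebibliography}

\appendix

\section{Formal Proofs from Section \ref{sec:lb}}\label{app:lb}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Since $\epsilon\le1$ and $\delta\le1/14$, we have $\epsilon/(8\delta)\ge1.75\epsilon\ge e^\epsilon-1$, and so $L\ge1$. Choose positive integers $\ell\le\lceil k/2\rceil$, $r\le\lfloor k/2\rfloor$ and $w\le\lfloor L\rfloor$ to maximize $n'=(\ell+1)rw$ subject to $n'\le n$. The choice $\ell=r=w=1$ is feasible. If all three integers are at their upper limits, then $n'\ge(k^2/4)(L/2)$. Otherwise, raising one of them by $1$ at most doubles $n'$ and must violate $n'\le n$. In either case,
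\begin{equation}\label{eq:nprime}
n'\ge\min\{n/2,\ k^2L/8\}.
\end{equation}

We use distinct goods $t_1,\dots,t_\ell$ and $v_1,\dots,v_r$. Say that an agent \emph{wants} a good if she ranks it first and ranks her endowment second. The market has $n'$ active agents:
\begin{itemize}
\item for each $a\le r$, there are $w$ \emph{buyers} of $v_a$, who own $t_\ell$ and want $v_a$;
\item for each $a\le r$, there are $w$ \emph{sellers} of $v_a$, who own $v_a$ and want $t_1$;
\item for each $b<\ell$, there are $rw$ agents who own $t_b$ and want $t_{b+1}$.
\end{itemize}
The other $n-n'$ agents own $t_1$ and rank it first. Giving every agent her favorite good is an allocation, which we call $\pi^*$.

Fix a seller of $v_a$. Suppose that all $w$ buyers of $v_a$ instead ranked their endowment first. Then $v_a$ would be acceptable only to its $w$ sellers, so by IR none of them would trade. We return from that market to the original one by changing $w$ reports, none of them the seller's. Applying marginal privacy $w$ times, we find that in the original market she trades with probability at most
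\[
\delta\sum_{s=0}^{w-1}e^{s\epsilon}\le\frac{\delta(e^{w\epsilon}-1)}{\epsilon}\le\frac18 .
\]

Let $Y$ be the total number of sellers who trade. Then $\E Y\le rw/8$, so $Y\le rw/2$ with probability at least $3/4$ by Markov's inequality. Hence some output $\pi$ is both $\alpha$-PO and has $Y\le rw/2$.

Under $\pi$, exactly $Y$ agents acquire $t_1$, so exactly $Y$ owners of $t_1$ trade. By induction, exactly $Y$ owners of each $t_b$ trade. So $(\ell+1)(rw-Y)\ge n'/2$ active agents keep their endowments. They all strictly prefer $\pi^*$, and nobody prefers $\pi$. Thus $\alpha n\ge n'/2$, and \eqref{eq:nprime} completes the proof.
\end{proof}

\section{Formal Proofs from Section \ref{sec:prp}}\label{app:robust}

This appendix proves Theorem~\ref{thm:robust}. We start with a fact about networks. A node set $X$ \emph{splits} a set $C$ if both $C\cap X$ and $C\setminus X$ are nonempty.

\begin{claim}\label{claim:uncross}
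Let $C$ be a set of nodes in a network, and suppose that $\cut(X)\ge K$ for every $X$ that splits $C$. Call such an $X$ \emph{tight} if $\cut(X)=K$. Then the arcs that have their tail in $C$ and leave some tight set have total capacity at most $4K|C|$.
\end{claim}

\begin{proof}
Ignore arcs of capacity zero, and let $E$ be the set of arcs in question. Call $X\cap C$ the \emph{trace} of $X$. Two traces \emph{cross} if they intersect, neither contains the other, and their union is not $C$.

Suppose that tight sets $X,X'$ have crossing traces. Then $X\cap X'$ and $X\cup X'$ both split $C$. Every arc $e$ satisfies
\[
\one[e\text{ leaves }X\cap X']+\one[e\text{ leaves }X\cup X']\le\one[e\text{ leaves }X]+\one[e\text{ leaves }X'].
\]
Weighted by capacities and summed, the left side is at least $2K$ and the right side equals $2K$. So equality holds for every arc, and $X\cap X'$ and $X\cup X'$ are tight.

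Consider the lists of $|E|$ tight sets such that every arc of $E$ leaves some member. Choose one that maximizes $\sum_X|X\cap C|^2$. No two of its traces cross, since replacing the pair by its intersection and union would increase the sum. Fix a node of $C$. The traces that omit this node are pairwise nested or disjoint, and so are the complements in $C$ of the traces that contain it. Each of these two families has at most $2|C|$ distinct members. So the list has at most $4|C|$ distinct traces.

Fix one such trace $S$. By the max-flow min-cut theorem, there is a flow of value $K$ from $S$ to $C\setminus S$. We may take it to be a sum of paths that meet $S$ only in their first node, so that the arcs with tail in $S$ carry total flow $K$. This flow saturates every arc that leaves a tight set with trace $S$. The arcs of $E$ among these have their tails in $S$, and so have total capacity at most $K$. Summing over the traces proves the claim.
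\end{proof}

Fix the market and the integer $B$. In the next lemma, $y_{ig}$ bounds the mass of agent $i$ that skips over good $g$ when an allocation is repaired, and $z_{ig}$ is the mass that lands on $g$.

\begin{lemma}\label{lem:reserve}
There are continuous functions $y_{ig}:\cP\to[0,\infty)$, for $i\in N$ and $g\in A_i$, such that the following hold for every $P\in\cP$, with $y=y(P)$.
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{(i,g):\,y_{ig}>0}P_{ig}\le16kB$.
\item[(b)] For every $T$ with $|T|\le B$, there are $Q\in\cP_T$ and numbers $z_{ig}\ge0$ with sum at most $kB$ such that, for all $i\notin T$ and $g\in A_i$,
\[
Q_{ig}\le P_{ig}+z_{ig}\qquad\text{and}\qquad\sum_{h\succ_ig}(P_{ih}-Q_{ih})\le y_{ig}+z_{ig}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=2B$ and $P\in\cP$. For $S\subseteq\G$, define
\[
\rho_i(S)=P_i(S)\,\one[g_i\notin S],\qquad\rho(S)=\sum_i\rho_i(S).
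\]
Since $\sum_iP_i(S)=|\{i:g_i\in S\}|$, we have $\rho(S)=\rho(\G\setminus S)$. For $g\ne h$, let
\[
\mu(g,h)=\min\{\rho(S):g\in S,\ h\notin S\},
\]
and set $\mu(g,g)=3K$. We have $\mu(g,h)\ge K$ exactly when no $S$ with $\rho(S)<K$ separates $g$ from $h$. This is an equivalence relation, and it partitions $\G$ into \emph{classes}.

\medskip\noindent\emph{The network.}
The nodes are the goods, together with a node $(i,g)$ for each agent $i$ and each $g\succ_ig_i$. If $g$ is not the favorite of agent $i$, write $g^+$ for the good just above $g$ on her list. She has three kinds of arcs:
\begin{center}
\begin{tabular}{llll}
Kind & Arc & Capacity & Present when\\\hline
entry & $g\to(i,g)$ & $P_{ig}$ & $g\succ_ig_i$\\
exit & $(i,g^+)\to g$ & $(\mu(g,g_i)-K)_+$ & $g\succeq_ig_i$ and $g$ is not her favorite\\
skip & $(i,g^+)\to(i,g)$ & $y_{ig}$ & $g\succ_ig_i$ and $g$ is not her favorite
\end{tabular}
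\end{center}
We set $y_{ig}=0$ when there is no skip arc. Flow on these arcs represents mass of agent $i$ moving down her list. All of her exit arcs of positive capacity lead into the class of $g_i$, and her exit arc into $g_i$ has capacity $2K\ge1$.

Let $\cut_i(X)$ be the contribution of her arcs to $\cut(X)$. Call $y\ge0$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\cut(X)\ge\min\{K,\ \rho(X\cap\G)\}\qquad\text{for every node set }X.
\end{equation}
If all skip capacities equal $1$, the arcs of agent $i$ can carry $P_{ig}$ from every $g\succ_i g_i$ to $g_i$ simultaneously. Then $\cut_i(X)\ge\rho_i(X\cap\G)$, so this choice is admissible. The admissible vectors thus form a nonempty closed convex set. Let $y(P)$ be its unique element of least Euclidean norm.

\medskip\noindent\emph{Continuity.}
A constraint in \eqref{eq:adm} that involves no skip arc always holds, because an admissible vector exists. Each of the others says that a fixed nonempty sum of skip capacities is at least some $\beta_X(P)$, where $\beta_X$ is continuous. Let $P^t\to P$. Adding $\max_X|\beta_X(P^t)-\beta_X(P)|$ to every skip capacity in $y(P)$ gives a vector that is admissible for $P^t$. Hence $\limsup_t\|y(P^t)\|_2\le\|y(P)\|_2$. Every limit point of $y(P^t)$ is admissible for $P$, so by uniqueness it equals $y(P)$. Thus $y(P^t)\to y(P)$. From now on, $y=y(P)$.

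\medskip\noindent\emph{Proof of (a).}
Call a pair $(i,g)$ \emph{weak} if $\mu(g,g_i)\le2K$. Choose sets $S$ with $\rho(S)\le2K$ one at a time, each separating two goods that no earlier set separates, until this is no longer possible. Each choice refines a partition of $\G$, so at most $k-1$ sets are chosen. For every weak pair $(i,g)$, one of them separates $g$ from $g_i$. The pairs separated by a chosen $S$ have mass $\rho(S)+\rho(\G\setminus S)\le4K$. So the weak pairs have total mass at most $4Kk$.

Now let $(i,g)$ be a pair with $y_{ig}>0$ that is not weak, and let $C$ be the common class of $g$ and $g_i$. We cannot decrease $y_{ig}$ and remain admissible. So some $X$ with $(i,g^+)\in X$ and $(i,g)\notin X$ satisfies \eqref{eq:adm} with equality. In particular, $\cut(X)\le K$. The exit arc $(i,g^+)\to g$ has capacity greater than $K$, so $g\in X$. Therefore the entry arc $g\to(i,g)$ leaves $X$.

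We claim that $X$ splits $C$. Otherwise $C\subseteq X$. Adding all nodes of agent $i$ to $X$ would then lower $\cut_i(X)$ from at least $y_{ig}$ to zero. It would change neither $X\cap\G$ nor any other agent's contribution, so the new set would violate \eqref{eq:adm}.

Every $X'$ that splits $C$ has $\rho(X'\cap\G)\ge K$, and hence $\cut(X')\ge K$. So Claim~\ref{claim:uncross} applies to $C$, and $X$ is tight. The entry arc $g\to(i,g)$, whose capacity is $P_{ig}$, is one of the arcs counted in that claim. Summing over the classes, the pairs with $y_{ig}>0$ that are not weak have total mass at most $4Kk$. Together with the weak pairs, this gives $8Kk=16kB$.

\medskip\noindent\emph{Proof of (b).}
Let $b_g=\sum_{i\in T}(\one[g_i=g]-P_{ig})$ for goods $g$, and let $b$ be zero on the other nodes. Thus $b_g$ is the net amount of $g$ that the remaining agents must give up. We show that the arcs of the agents outside $T$ support a flow with net outflows $b$.

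For $S\subseteq\G$, let $\kappa_i(S)=\min\{\cut_i(X):X\cap\G=S\}$ and $b(S)=\sum_{g\in S}b_g$. By Gale's theorem, it suffices to prove that
\begin{equation}\label{eq:gale}
\sum_{i\notin T}\kappa_i(S)\ge b(S)\qquad\text{for all }S\subseteq\G.
\end{equation}
Different agents share no nodes other than goods, so the minima $\kappa_i(S)$ can be attained simultaneously. Hence \eqref{eq:adm} gives $\sum_i\kappa_i(S)\ge\min\{K,\rho(S)\}$. Taking none of her nodes into $X$ shows that $\kappa_i(S)\le P_i(S)\le1$ for each agent $i$.

If $\rho(S)\ge K$, the left side of \eqref{eq:gale} is at least $K-|T|\ge|T|\ge b(S)$.

If $\rho(S)<K$, then $S$ is a union of classes. For an agent with $g_i\in S$, taking all of her nodes into $X$ shows that $\kappa_i(S)=0$. So $\kappa_i(S)\le\rho_i(S)$ for every $i$. Since $\sum_i\kappa_i(S)\ge\rho(S)$, all these inequalities are equalities. Therefore
\[
\sum_{i\notin T}\kappa_i(S)=\rho(\G\setminus S)-\sum_{i\in T}\rho_i(S)\ge\sum_{i\in T}\big(\rho_i(\G\setminus S)-\rho_i(S)\big)=b(S).
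\]
This proves \eqref{eq:gale}.

After discarding cycles, the flow is a sum of simple paths of total value $\sum_g(b_g)_+\le B$. Let $z_{ig}$ be the flow on the exit arc of agent $i$ into $g$, and let $e_{ig}$ be the flow on her entry arc out of $g$. Missing arcs count as zero. Each path enters each good at most once, so $\sum z_{ig}\le kB$.

Set $Q_{ig}=P_{ig}-e_{ig}+z_{ig}$ for $i\notin T$, and give the agents in $T$ their endowments. The entry capacities give $Q\ge0$. Conservation at the agents' nodes gives the row sums, and the net outflows $b$ give the column sums. So $Q\in\cP_T$, and clearly $Q_{ig}\le P_{ig}+z_{ig}$ for $i\notin T$.

Finally, $\sum_{h\succ_ig}(P_{ih}-Q_{ih})=\sum_{h\succ_ig}(e_{ih}-z_{ih})$. By conservation at the nodes $(i,h)$ with $h\succ_ig$, this equals $z_{ig}$ plus the flow on the skip arc at $g$. It is thus at most $z_{ig}+y_{ig}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
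For $P\in\cP$, define increments and utilities on the acceptable goods by
\[
a_{ig}(P)=\big(1-nk\,y_{ig}(P)\big)_+,\qquad u_{ih}(P)=\sum_{g\in A_i:\ h\succ_ig}a_{ig}(P),
\]
and set $u_{ih}(P)=0$ for $h\notin A_i$. Then $0\le a_{ig}\le1$ and $a_{ig}y_{ig}\le1/(nk)$, and $a_{ig}=1$ whenever $y_{ig}=0$. Also $u_{ig_i}=0$ and $0\le u_{ih}\le k-1$.

The map that sends $P$ to the Euclidean projection of $P+u(P)$ onto $\cP$ is continuous. By Brouwer's theorem it has a fixed point $P$. Fix this $P$, together with its $y$, $a$ and $u$. The optimality condition for the projection says that $P$ maximizes $\sum_{i,g}u_{ig}Q_{ig}$ over $Q\in\cP$. By linear programming duality, there are prices $p\in\R^\G$ for which the reduced costs
\[
r_{ig}=\max_{h\in A_i}(u_{ih}-p_h)-(u_{ig}-p_g)\ \ge0\qquad(g\in A_i)
\]
vanish whenever $P_{ig}>0$.

List the distinct values of $\lfloor2p_g\rfloor$ in increasing order, and let $\psi_g\in\{1,\dots,k\}$ be the position of $\lfloor2p_g\rfloor$ in this list. We claim that the costs defined by $\psi$ satisfy
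\begin{equation}\label{eq:costbound}
c_i(g)\le2(1-a_{ig})+2r_{ig}\qquad(g\in A_i).
\end{equation}
The right side is nonnegative, so it suffices to consider a good $h\succ_ig$ with $\psi_g\ge\psi_h$. For such a good,
\[
1+\psi_g-\psi_h\le1+\lfloor2p_g\rfloor-\lfloor2p_h\rfloor\le2+2(p_g-p_h).
\]
Moreover, $r_{ig}\ge u_{ih}-u_{ig}+p_g-p_h\ge a_{ig}+p_g-p_h$. These two inequalities give \eqref{eq:costbound}.

Now let $|T|\le B$, and take $Q$ and $z$ from Lemma~\ref{lem:reserve}(b). In what follows, sums over goods range over $A_i$. By parts (a) and (b) of that lemma,
\begin{equation}\label{eq:first}
\sum_{i\notin T}\sum_g(1-a_{ig})Q_{ig}\le16kB+kB=17kB .
\end{equation}

It remains to bound the reduced costs. The agents outside $T$ lose total utility
\[
\sum_{i\notin T}\sum_hu_{ih}(P_{ih}-Q_{ih})=\sum_{i\notin T}\sum_ga_{ig}\sum_{h\succ_ig}(P_{ih}-Q_{ih})\le\sum_{i\notin T}\sum_ga_{ig}(y_{ig}+z_{ig})\le1+kB .
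\]
If $P_{ig}>0$, then $u_{ig}-p_g\ge u_{ig_i}-p_{g_i}$, and so $p_g-p_{g_i}\le k-1$. Since $P$ and $Q$ have the same column sums,
\[
-\sum_{i\notin T}\sum_gp_g(P_{ig}-Q_{ig})=\sum_{i\in T}\sum_gP_{ig}(p_g-p_{g_i})\le(k-1)B .
\]
The maximum in the definition of $r_{ig}$ equals $\sum_hP_{ih}(u_{ih}-p_h)$. Adding the last two displays therefore gives
\begin{equation}\label{eq:second}
\sum_{i\notin T}\sum_gr_{ig}Q_{ig}=\sum_{i\notin T}\sum_g(u_{ig}-p_g)(P_{ig}-Q_{ig})\le1+kB+(k-1)B\le2kB .
\end{equation}
Combining \eqref{eq:costbound}, \eqref{eq:first} and \eqref{eq:second}, we obtain
\[
\opt_\psi(\bx,T)\le2\cdot17kB+2\cdot2kB=38kB.\qedhere
\]
\end{proof}

\end{document}
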